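# Weak-field quantum Hall boundary of the classical p-q network from percolation arm probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the strong-disorder limit of the weakly chiral p-q network, where $p$ is the backscattering probability and $\epsilon=1/2-q$ is the magnetic field. Simulations have given a delocalization boundary $p\sim\epsilon^\gamma$, with $\gamma=2.286$ in a uniform field and $\gamma=1.994$ and $2.464$ in two models with a random field. Here we replace these fits by theorems. For a uniform field we prove that there is exactly one transition, and we locate it up to a constant factor in terms of the two- and four-arm probabilities of critical percolation. The exact arm exponents then give $\gamma=7/3$, that is, $\sigma_{xy}\sim\sigma_{xx}^{4/7}$. For a random field we prove a bound that gives $\gamma\le2$. This excludes the law $\sigma_{xy}\sim\sigma_{xx}^{0.6}$ proposed for composite fermions. The matching lower bound on $\gamma$ in a random field remains open.

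## I. INTRODUCTION

In the scaling theory of the quantum Hall effect [1], delocalized states float up in energy as the magnetic field is reduced [2]. The last of them passes the Fermi level when the Drude Hall conductivity equals $1/2$. The p-q network [3] was designed to test this prediction. Its parameters are identified as $p=1/k_Fl$ and $\epsilon=1/2-q=\omega_c\tau$, so that a boundary

$$p\sim\epsilon^{\gamma}\quad\text{means}\quad\sigma_{xy}\sim\sigma_{xx}^{\kappa},\qquad\kappa=1-1/\gamma .\tag{1}$$

Scaling theory corresponds to $\gamma=1$.

### A. Earlier results on the boundary

Ortuño, Somoza, Mkhitaryan and Raikh [4] simulated three classical versions of the network. Model $\mathcal C$ describes a uniform field. Models $\mathcal A$ and $\mathcal B$ contain a random field as well. For $\mathcal A$, the value $\gamma=2$ is supported by a hull-counting estimate due to Chalker, Ortuño and Somoza [5]. For $\mathcal B$ and $\mathcal C$, Ref. 4 argued heuristically that $2\le\gamma\le7/3$. From zero-field data it suggested that the fitted exponents might eventually drift to $2$ and $7/3$, respectively.

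Bhardwaj, Mkhitaryan and Gruzberg [6] later mapped the quantum network to a superspin ladder, and remarked that the percolative arguments are not rigorous. We know of no proof of any of these exponents.

### B. Delocalization boundary from arm probabilities

Our results, stated precisely in Sec. III A, compare with the simulations as follows.

| Model | Fitted $\gamma$ [4] | This work |
|---|---|---|
| $\mathcal C$ | $2.286$ | $\gamma=7/3$, $\kappa=4/7$, single transition |
| $\mathcal A$ | $1.994$ | $\gamma\le2$, $\kappa\le1/2$ |
| $\mathcal B$ | $2.464$ | $\gamma\le2$, $\kappa\le1/2$ |

The proofs use no scaling hypothesis. The known percolation exponents enter only at the end, to convert arm probabilities into powers of $\epsilon$.

The main obstacle is that trajectories depend non-monotonically on the disorder, and in general they cross each other. We control them by counting edge-disjoint paths in an auxiliary graph whose degrees are all even. Parity then forces every important scatterer to emit four long paths, even without planarity.

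## II. WEAKLY CHIRAL NETWORK MODEL

### A. Description

The nodes form the lattice $\mathbb Z^2$. Its faces are colored even and odd like a chessboard. Each link carries two counterpropagating channels. With probability $p$ a link holds a *p-bond*, which reflects both channels at its midpoint.

A channel belongs to layer 1 if the face on its left is even, and to layer 2 otherwise. At a node $v$, the two channels of layer $i$ turn right if $\omega_i(v)=1$ and left if $\omega_i(v)=0$. We draw $\omega_1(v)=1$ as a *q-bond* joining the two even faces at $v$, and $\omega_2(v)=1$ as one joining the two odd faces.

The states $(\omega_1,\omega_2)=(0,0),(1,1),(1,0),(0,1)$ are called $a,b,c,d$. They have probabilities

$$P_a=s+2\epsilon,\qquad P_b=s,\qquad P_c=P_d=q-s,\tag{2}$$

where $0\le s\le q<1/2$. All nodes and links are independent. Models $\mathcal A$, $\mathcal B$ and $\mathcal C$ have $s=q^2$, $s=q$ and $s=0$. Thus $s$ measures the random field.

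### B. Localization and edge states

Let $B_R$ be the square of half-side $R$, and let $A(r,R)=B_R\setminus B_r$. Call a parameter point *localized* if, for some $R$, a trajectory crosses $A(R,16R)$ with probability less than a fixed small constant $\delta_0$.

A long trajectory crosses a chain of such annuli, and distant annuli are independent. For small $\delta_0$, a Peierls estimate therefore gives an exponential tail for the diameter of the trajectory through a given link. Conversely, such a tail implies the criterion. The criterion involves finitely many variables, so localized points form an open set.

At a localized point, only finitely many trajectories surround a given face. Let $n$ be the sum of their winding numbers. No link carries a net current, so $n$ is the same for all faces. By ergodicity it is nonrandom.

The index $n$ is locally constant in the parameters. Indeed, the Peierls bound is uniform near a localized point. There $n$ agrees, with probability above $3/4$, with one fixed function of finitely many variables.

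In a finite sample closed by p-bonds, the winding numbers sum to zero. Trajectories reaching the wall must then compensate $n$, so $n$ counts edge states.

- At $p=1$ we have $n=0$. This is the Anderson insulator.
- At $p=q=0$ every face is circled once, so $n=1$. This is the Hall insulator. It includes all points with $p=0$ and $q<1/2$, since both layers are then subcritical.

Each segment $0\le p\le1$ thus contains a delocalized point. We denote the lowest one by $p_c$.

### C. Input from classical percolation

At $p=0$, the trajectories of layer $i$ are the hulls of square-lattice bond percolation $\omega_i$ at density $q$. Let $\pi_k^q(r,R)$, for $k=2,4$, be the probability that $k$ disjoint hull segments cross $A(r,R)$. This is the alternating $k$-arm probability. We drop the superscript at $q=1/2$, and write $\pi_k(R)=\pi_k(1,R)$.

Below, $c$, $C$ and $\eta$ are positive constants that may change from line to line. The sign $\asymp$ means equality up to such constant factors. Crossing probabilities of empty annuli are set to 1.

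Call a function $g(r,R)$ *regular* if $g(r,t)g(t,R)\le Cg(r,R)$, if $g\asymp1$ for $R\le2r$, and if doubling either argument changes $g$ by a bounded factor. We use the following established facts [7–9].

(i) The functions $\pi_2$ and $\pi_4$ are regular, and

$$c(r/R)^{2-\eta}\le\pi_4(r,R)\le C\pi_2(r,R)^2\le C(r/R)^\eta .$$

Hence, for $\pi=\pi_2$, $\pi_2^2$ or $\pi_4$,

$$\sum_{t\le R}t\,\pi(t)\asymp R^2\pi(R),\qquad r^2\pi(r)\le C(r/R)^\eta R^2\pi(R).\tag{3}$$

(ii) At criticality, rectangles of fixed shape are crossed with probability at least $c$ (the RSW theorem). The mean number of hull segments crossing $A(r,4r)$ is bounded. Arms can be separated and glued to prescribed crossings at the cost of a constant factor.

(iii) Define the correlation length $L=L(\epsilon)$ as the smallest $R$ with $\epsilon R^2\pi_4(R)\ge1$. Then $\pi_k^q(r,R)\le C_K\pi_k(r,R)$ for $R\le KL$. For $R\ge L$ one has $\pi_2^q(R,4R)\le Ce^{-cR/L}$.

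## III. RESULTS AND THEIR DERIVATION

### A. Phase diagrams

**Theorem 1 (uniform field).** In model $\mathcal C$, for every $q<1/2$ there is exactly one delocalized value $p=p_{\mathcal C}$. The system is a Hall insulator below it and an Anderson insulator above it. Moreover,

$$p_{\mathcal C}\asymp\frac1{L^2\pi_2(L)} .\tag{4}$$

**Theorem 2 (random field).** In model $\mathcal A$,

$$p_c\ge\frac{c}{L^2\pi_2(L)^2}.\tag{5}$$

For every $s_0>0$ there are $c,\alpha>0$ such that all models with $s\ge s_0$ satisfy

$$p_c\ge\frac{c}{L^2\pi_2(L)^2(\ln2L)^\alpha}.\tag{6}$$

This covers model $\mathcal B$ in weak fields.

The exact exponents are $\pi_2(R)=R^{-1/4+o(1)}$ and $\pi_4(R)=R^{-5/4+o(1)}$. They follow from the Coulomb gas and were proved on the triangular lattice [10]. The underlying conformal invariance on the square lattice is the subject of a recent preprint [11]. With these values, $L=\epsilon^{-4/3+o(1)}$ and

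$$p_{\mathcal C}=\epsilon^{7/3+o(1)},\qquad p_{\mathcal A},\,p_{\mathcal B}\ge\epsilon^{2+o(1)} .\tag{7}$$

Two consequences need no exponent values.

First, the inequality $\pi_4(R)\le CR^{-1}\pi_2(R)^{1/2}$ [12] turns Eq. (4) into $p_{\mathcal C}\le C\epsilon^2$. The boundary of model $\mathcal C$ is therefore not linear.

Second, by fact (i),

$$\frac{p_{\mathcal A}}{p_{\mathcal C}},\ \frac{p_{\mathcal B}}{p_{\mathcal C}}\ \ge\ \frac{c}{\pi_2(L)(\ln2L)^\alpha}\to\infty\qquad(\epsilon\to0).\tag{8}$$

The fitted ordering $\gamma_{\mathcal B}>\gamma_{\mathcal C}$ would make the second ratio vanish, so it cannot be asymptotic.

### B. Stability under rare junctions

Consider a system of non-branching curves, together with a set of *sites* through each of which two strands pass. *Opening* a site merges these strands into a vertex of degree four. Let $D$ contain each site independently with probability $\rho$. Let $\Gamma(D)$ be the undirected graph obtained by opening $D$. We need two examples.

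- **(I)** The curves are the $p=0$ trajectories of both layers. The sites are link midpoints, $D$ is the set of p-bonds, and $\rho=p$. Every actual trajectory is a path in $\Gamma(D)$.
- **(II)** The curves are the hulls of one critical percolation. The sites are the nodes.

Let $W_k(r,R)$ be the event that $k$ edge-disjoint paths of $\Gamma(D)$ cross $A(r,R)$. It is increasing in $D$ and depends only on the annulus. Write $w_k$ for its probability, maximized over centers, and $w_k^0$ for the same quantity at $D=\emptyset$.

All degrees are even, so every finite vertex set has an even number of outgoing edges. By Menger's theorem, the maximal number of crossing paths is even. In particular, a single crossing already implies $W_2$. Menger's theorem also gives the following.

> **Two-edge property.** Suppose an open site $x$ is not joined to the outside of $B_d(x)$ by four edge-disjoint paths. Then $x$ lies in a vertex set $Z\subset B_d(x)$ with at most two outgoing edges. If there are two, the original curve entering $Z$ by one of them leaves by the other.

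**Lemma 1.** Suppose that $w_4^0\le g$ for $1\le r\le R\le N$, with $g$ regular. Put $\chi(N)=\sum_{t\le N}t\,g(1,t)$. If $\rho\chi(N)\le c$, then $w_4\le Cg$ in this range, and for $16R\le N$,

$$w_2(R,16R)\le w_2^0(2R,8R)+C\rho\chi(N).\tag{9}$$

If also $w_2^0\le g'$ with $g'$ regular, then $w_2\le Cg'$. The constants depend only on the regularity constants.

*Proof.* We adapt the recursion over scales of Garban, Pete and Schramm [13]. Suppose $W_k(r,R)$ occurs, and choose a minimal subset $D'\subset D$ for which it still occurs. If $D'$ has no site in $M=A(2r,R/2)$, then $k$ original curve segments cross $M$.

Otherwise take $x\in D'\cap M$ and put $t=|x|_\infty$. We claim that four edge-disjoint paths join $x$ to the outside of $B_{t/4}(x)$. If not, the two-edge property gives a set $Z$ through which at most one crossing path passes. That path can be rerouted along the original curve inside $Z$. Then $x$ is unnecessary, contradicting minimality.

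The regions $A(r,t/2)$, $B_{t/4}(x)$ and $A(2t,R)$ are disjoint. Independence gives

$$w_k(r,R)\le w_k^0(2r,R/2)+\rho\sum_{x\in M}w_k(r,t/2)\,w_4(1,t/4)\,w_k(2t,R).\tag{10}$$

Each annulus in the sum is narrower than $A(r,R)$, so we may induct on the width. Assume $w_4\le\Lambda g$ for all narrower annuli. By regularity, Eq. (10) gives

$$w_4(r,R)\le\big[C_1+C_2\,\rho\chi(N)\Lambda^3\big]\,g(r,R).$$

With $\Lambda=2C_1$ and $\rho\chi(N)$ small, the induction closes. The same induction bounds $w_2$. Replacing both factors $w_2$ in the sum by 1 gives Eq. (9). ∎

### C. Extent of the Hall phase

Apply Lemma 1 to example (I). By fact (iii), we can fix $K$ so that $w_2^0(2R,8R)<\delta_0/2$ at $R=KL$. Take $N=16KL$. By Eq. (9), every point with $p\le c/\chi(N)$ is localized. Therefore

$$p_c\ge c/\chi(N).\tag{11}$$

It remains to choose $g$. Each layer has an even number of crossing segments. Four crossings thus require either four in one layer or two in each. Hence

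$$w_4^0\le2\pi_4^q+J,\tag{12}$$

where $J(r,R)$ is the probability that hulls of both layers cross $A(r,R)$.

In every model $J\le\pi_2^q$, so we may take $g=C\pi_2$. Equations (3) and (11) then give the lower bound in Eq. (4).

In model $\mathcal A$ the layers are independent, so $J=(\pi_2^q)^2$. We may take $g=C\pi_2^2$, which proves Eq. (5).

### D. Decoupling of the layers by a random field

In model $\mathcal B$ one has $\omega_1=\omega_2$ at every node. The hulls of the two layers nevertheless decorrelate, as the following auxiliary estimate shows. Tile the lattice by blocks of $12\times12$ nodes, whose perimeters pass through face centers.

**Lemma 2.** If $s\ge s_0$, then for annuli made of blocks, with $R\ge2r$,

$$J(r,R)\le\pi_2^q(r,R)^2+Cr^{-\eta}.$$

*Proof.* We combine the revealment bound of Schramm and Steif [14] with a conditional variance argument like that of Ref. 15.

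For a block $B$, let $\lambda_B$ record how the hulls of layer 2 inside $B$ pair the channels on its perimeter. Let $f$ indicate a crossing by a hull of layer 1, and put $F=\mathbb E[f\mid\lambda]$. The crossing in layer 2 is a function of $\lambda=(\lambda_B)$. By Cauchy–Schwarz,

$$J\le(\pi_2^q)^2+(\operatorname{Var}F)^{1/2}.$$

Let $f=\sum_Sf_S$ be the orthogonal (Efron–Stein) expansion over sets $S$ of blocks. The components of $F$ are $F_S=\mathbb E[f_S\mid\lambda]$, so $\|F_S\|\le\|f_S\|$.

*Small sets.* Choose uniformly a square contour along block boundaries, with radius between $r$ and $2r$. Trace all hulls of layer 1 that pierce it. This determines $f$.

A given block is examined only if it lies within $\sqrt r$ of the contour, or if an open path leads from it to a distance of order $\sqrt r$. Since $q\le1/2$, this has probability at most $\delta=Cr^{-\eta}$. The Schramm–Steif inequality, whose proof holds for arbitrary independent variables, gives $\sum_{|S|=j}\|f_S\|^2\le j\delta$. Thus

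$$\sum_{0<|S|\le k}\|F_S\|^2\le k^2\delta.\tag{13}$$

*Large sets.* Write $f=f^+f^-$. Here $f^+$ indicates an open crossing of $\omega_1$, and $f^-$ a crossing of its dual. Call the faces on the perimeter of $B$ *terminals*.

Fix an interior plaquette of the even lattice near the center of $B$, and one edge $e$ of it. Any two even terminals $u\ne v$ can be joined by a simple path that passes through interior faces only, contains $e$, and avoids the other two corners of the plaquette. This follows from Menger's theorem, since deleting one further face never separates both terminals from the ends of $e$.

Let $\sigma$ be the block state with type $b$ at the nodes of this path and type $a$ elsewhere. Let $\sigma'$ be the same state with type $a$ at $e$. They have two properties.

- In layer 1, $\sigma$ connects $u$ to $v$ and connects no other terminals, while $\sigma'$ connects none.
- In layer 2, they differ by a dead-end bond into the odd face inside the plaquette. Hence they have the same $\lambda_B$.

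Define $U^+_{B,uv}=\mathbb E[f^+(\sigma)-f^+(\sigma')\mid\lambda]$, where only the other blocks are averaged. This does not depend on $\lambda_B$. Exchanging even with odd and $a$ with $b$ defines $U^-_{B,uv}$ for $f^-$.

If the state of $B$ can affect $f^\pm$, then some pair of terminals is connected outside $B$ to the two boundaries of the annulus. The change $\sigma'\to\sigma$ for that pair switches $f^\pm$ from 0 to 1. Changing $\lambda_B$ therefore alters $F$ by at most $\sum_{\pm,uv}U^\pm_{B,uv}$.

Given $\lambda$, the blocks remain independent. Bessel's inequality gives

$$\sum_B\operatorname{Var}\big(\mathbb E[f^\pm\mid\lambda,\text{state of }B]\,\big|\,\lambda\big)\le\tfrac14 .$$

Both $\sigma$ and $\sigma'$ have probability at least $s_0^{144}$, and they share the same label. The mean of the term $B$ is thus at least $s_0^{288}\,\mathbb E(U^\pm_{B,uv})^2$, for every pair $u,v$. Writing $\operatorname{Var}_B$ for the variance over $\lambda_B$ alone, we obtain

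$$\sum_S|S|\,\|F_S\|^2=\sum_B\mathbb E\operatorname{Var}_BF\le C\sum_{B,\pm,uv}\mathbb E(U^\pm_{B,uv})^2\le C.\tag{14}$$

Equations (13) and (14) give $\operatorname{Var}F\le k^2\delta+C/k$. Choose $k\asymp\delta^{-1/3}$. ∎

For $R\le2r^{1+\eta/2}$ and $R\le N$, the error in Lemma 2 is at most $C(r/R)^2\le C\pi_2(r,R)^2$. Hence $J\le C\pi_2^2$ for such annuli.

A general annulus splits into at most $1+C\ln(\ln2R/\ln2r)$ independent annuli of this kind. Each costs a constant factor, so

$$J(r,R)\le C\left(\frac{\ln2R}{\ln2r}\right)^\alpha\pi_2(r,R)^2 .\tag{15}$$

The right side is regular. Using it as $g$ in Eq. (11) proves Eq. (6) and completes Theorem 2.

### E. Onset of the Anderson phase

At a node of type $c$ or $d$, both layers are reflected by the same mirror, which lies along the single q-bond. At nodes of type $a$ or $b$, place an auxiliary mirror at random. The mirrors form critical bond percolation. They are independent of the set $D$ of nodes of types $a$ and $b$, which has density

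$$\rho=P_a+P_b=2\epsilon+2s.$$

This is example (II). Call a link *cut* if it holds a p-bond. A trajectory can advance only along uncut links of $\Gamma(D)$. We first treat $D=\emptyset$.

**Lemma 3.** The probability that an uncut critical hull segment crosses $A(r,4r)$ tends to zero as $pr^2\pi_2(r)\to\infty$, uniformly in $r$ and $p$.

*Proof.* Rotate and shift the coordinates. A crossing then contains a piece that starts on a fixed interval of the line $y=0$, of length $O(r)$, and reaches $y=2r$ without returning to that line. We draw these horizontal lines through link midpoints.

From each starting link $z_0$, trace the hull upward until it returns to $y=0$ or first reaches $y=r$. By fact (ii), the expected number of starting links for which it reaches $y=r$ is bounded.

Condition on such a piece $\zeta$, with tip $z$. It suffices to show that its continuation is unlikely to reach $y=2r$ uncut and without returning to $y=0$.

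Everything above $y=r$ is unexplored. One bank of $\zeta$ is a connected set of open even bonds, and the other is a connected set of open odd bonds. Say the even bank is on the left. Together with the vertical ray above $z$, the curve $\zeta$ divides the half-plane $y>0$ into a left part $H_-$ and a right part $H_+$.

Consider the frames $B_{2m}(z)\setminus B_m(z)$ with $m=r/4,\dots,r/4^k$. Take a link $x$ in the square of half-side $m/4$ centered at $z+(0,3m/2)$. Call $x$ a *gate* if both of the following hold within the frame.

- An open even path joins the even face of $x$ to the left bank, and an open odd path joins its odd face to the right bank.
- These paths, joined across $x$, cross the ray an odd number of times.

Complete these paths along the two banks and across $z_0$. The resulting closed curve separates $z$ from the line $y=2r$. A hull can cross it only at $x$ or at $z_0$. So the continuation must pass through every gate.

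We next show that

$$\mathbb P(x\text{ is a gate}\mid\zeta)\ge c\,\pi_2(m).\tag{16}$$

By fact (ii), with this probability $x$ has an even arm to the left end of the top bar of the frame and an odd arm to its right end.

Continue the even arm counterclockwise around the frame. A path going around to the upper right part would pass from $H_-$ to $H_+$ without meeting the ray, so it must meet $\zeta$. Any even face in $H_-$ that touches an explored node belongs to the left bank. Until it reaches that bank, the path therefore uses only unexplored nodes of $H_-$. The RSW theorem, applied to a fresh configuration, supplies this continuation with probability at least $c$.

The odd arm is continued clockwise in the same way, using unexplored nodes of $H_+$. The two continuations use disjoint sets of nodes. The gluing in fact (ii), which is the generalized FKG inequality [7,8], now gives Eq. (16).

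Two links at distance $t$ are both gates with probability at most

$$C\pi_2(t)^2\pi_2(t,m)\le C\pi_2(t)\pi_2(m).$$

By Eq. (3), the number $G$ of gates satisfies $\mathbb EG\ge cm^2\pi_2(m)$ and $\mathbb EG^2\le C[m^2\pi_2(m)]^2$. The Paley–Zygmund inequality gives $G\ge cm^2\pi_2(m)$ with probability at least $c$. If $pm^2\pi_2(m)\ge1$, the frame then contains a cut gate with probability at least $c$.

For fixed $k$ and large $pr^2\pi_2(r)$, this applies to all $k$ frames. They are independent given $\zeta$. The probability in the lemma is thus at most $C(1-c)^k$, and $k$ is arbitrary. ∎

We now restore $D$. Take $R\le c_1L(\rho)$ with $c_1$ small. By Eq. (3) and Lemma 1, $w_2\le C\pi_2$ and $w_4\le C\pi_4$ up to scale $R$.

Suppose an uncut path of $\Gamma(D)$ crosses $A(R,16R)$. Choose a minimal $D'\subset D$ that allows such a path. There are three cases.

1. The set $D'$ has no site in $A(2R,8R)$. Then an uncut hull segment crosses that annulus.

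2. Some $x\in D'\cap A(2R,8R)$ is joined to the outside of $B_R(x)$ by four edge-disjoint paths of $\Gamma(D')$, with cuts ignored. Summed over $x$, this has probability at most $C\rho R^2\pi_4(R)$.

3. Some $x\in D'\cap A(2R,8R)$ does not have these four paths.

In case 3, let $d\le R$ be the smallest radius at which the four paths fail. The crossing passes through $x$, so the two-edge property gives a set $Z\subset B_d(x)$ with exactly two outgoing edges. The original hull joining them inside $Z$ must contain a cut link $x'$. Otherwise the crossing could be rerouted along it, and $x$ would be unnecessary.

Put $t=|x-x'|_\infty\le d$. With cuts ignored, the following hold in disjoint regions:

- four paths lead from $x$ to distance $t/3$, by the choice of $d$;
- a path leads from $x'$ to distance $t/3$;
- a path crosses the annulus of radii $2t$ and $R$ around $x$.

Since also $x\in D$ and $x'$ is cut, the probability for given $x$ and $x'$ is at most

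$$C\rho p\,\pi_4(t)\pi_2(t)\pi_2(t,R)\le C\rho p\,\pi_4(t)\pi_2(R).$$

Summing over $x$ and $x'$ with Eq. (3), and adding the first two cases, we find

$$\mathbb P(\text{uncut crossing})\le\mathbb P(\text{case 1})+C\rho R^2\pi_4(R)\big[1+pR^2\pi_2(R)\big].\tag{17}$$

Set $p=K/[R^2\pi_2(R)]$. Choose $K$ so large that, by Lemma 3, the first term is below $\delta_0/2$. Then take $R=c_1L(\rho)$, with $c_1$ so small that the second term is also below $\delta_0/2$. This is possible by Eq. (3).

The probability of an uncut crossing decreases with $p$. Hence all points with

$$p\ge\frac{C}{L(\rho)^2\,\pi_2(L(\rho))}\tag{18}$$

are localized. If $L(\rho)$ is too small for these choices, enlarging $C$ makes the statement empty. These points are connected to $p=1$, so they have $n=0$.

In model $\mathcal C$ we have $\rho=2\epsilon$ and $L(\rho)\asymp L(\epsilon)$. This proves the upper bound in Eq. (4).

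### F. Uniqueness of the transition in model $\mathcal C$

In model $\mathcal C$ the q-bonds never cross, so the p- and q-bonds form a planar graph on the faces. Its dual consists of the uncut links, which are connected at a node unless a q-bond separates them. Each trajectory runs between a primal cluster and a dual cluster. Exponential decay for either kind of cluster therefore implies localization.

Represent each p-bond as the union of two independent half-bonds, each present with probability $1-\sqrt{1-p}$. Assign one to each end of the link. A node with its four half-bonds is a *cell*, and it induces a partition of the four surrounding faces. Cells are independent. For $0<p<1$ and $q<1/2$, both the finest and the coarsest partition have positive probability.

Let $\theta_j$ be the probability that a given face is connected to distance $j$, and let $\Sigma_j=\sum_{i<j}\theta_i$. Explore the clusters meeting a square contour of random radius at most $j$. The OSSS inequality [16] gives

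$$\theta_j(1-\theta_j)\le C\,\frac{\Sigma_j}{j}\sum_{\text{cells}}\mathbb P(\text{cell is pivotal}).$$

If a cell is pivotal, put its node in state $a$ and add its half-bonds one at a time. One of them is pivotal. The sum is thus at most $C\,d\theta_j/dp$, and

$$d\theta_j/dp\ge c\,j\,\theta_j/\Sigma_j ,$$

locally uniformly in $0<p<1$. By Lemma 3.1 of Ref. 17, this inequality implies a threshold $p_1$, with exponential decay below it and an infinite cluster above it. The same argument gives a threshold $p_2$ for the dual, with an infinite cluster below it and exponential decay above it.

Zhang's argument [9] excludes coexistence of the two infinite clusters. It needs fourfold rotation symmetry and uniqueness of the infinite cluster, which holds here by the Burton–Keane theorem. It also uses Harris's inequality, to show that each side of a large square is connected to infinity with probability close to one.

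Harris's inequality fails for the q-bonds, but a substitute due to Bollobás and Riordan [18] suffices. For independent, identically distributed variables in a finite partially ordered set whose greatest element has positive probability, increasing events obey

$$\mathbb P(E\cap E')\ge[\mathbb P(E)\mathbb P(E')]^C .$$

We apply this to the cells, with both orderings of the partitions. If the probability that all four sides fail to be connected tends to zero, then so does the probability that a given side fails.

Thus $p_2\le p_1$. Every delocalized point satisfies $p_1\le p\le p_2$, so there is at most one. Section II B shows that there is at least one. This completes Theorem 1.

## IV. DISCUSSION

### A. Position of the boundaries

The difference between the models is contained in the probability $J$ of Eq. (12). A p-bond matters at scale $L$ only if both of its channels belong to long trajectories.

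In a uniform field, the two channels follow the same hull in opposite directions over distances below $L$. The cost is a single factor $\pi_2(L)$. A random field sends them along effectively independent hulls, and the cost becomes $\pi_2(L)^2$. Backscattering is then less efficient, and the Hall phase is wider.

Equations (11) and (18) hold for every $s$. The estimate $p_c\asymp1/[L^2\pi_2(L)]$ therefore survives any random field with $s\le C\epsilon$. It fails for fixed $s>0$ as $\epsilon\to0$.

### B. Relation to Ref. 5

Example (I) ignores the direction of the channels. The proof of Eq. (5) thus applies unchanged to the bilayer of Ref. 5, where two independent layers propagate in the same direction. That bilayer is localized whenever its interlayer coupling is below $c/[L^2\pi_2(L)^2]$.

The splitting of its plateau transition is consequently at most the coupling to the power $1/2+o(1)$. This proves one half of the estimate made there. By the exact mapping for class C networks [19], the bound also holds for the averaged spin conductance of the quantum bilayer.

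### C. Open questions

We have not proved that $\gamma\ge2$ in models $\mathcal A$ and $\mathcal B$. The natural route is to show that they localize at $q=1/2$ on the scale $p^{-2/3}$, as the data of Ref. 4 indicate. Lemma 3 does not extend to that case, because a p-bond there reconnects two different hulls instead of cutting one.

Our theorems concern the classical networks. Equation (8) shows that networks with the same $p$ and $q$ can have parametrically different boundaries, depending on how the strong inhomogeneity is introduced. They cannot all share the boundary of the quantum network with random phases. Whether any of them does is not decided here.
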